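\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\T}{{\mathfrak T}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{An elementary construction of non-landing hairs\\
in Sierpi\'nski curve Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_a(z)=a(z-(1-a))\exp(z+a)$. Garijo, Jarque and Moreno Rocha proved that
for $a\geq 3$ the Julia set of $f_a$ contains non-landing hairs, with prescribed
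initial itinerary, whose closures are indecomposable continua meeting the
boundary of the immediate basin of $-a$ in exactly one point. We give a short,
self-contained proof that works for every $a>1$. It rests on one estimate: the
pullbacks of large semicircles shrink to the points of a hair. This yields the
hairs, their accumulation on themselves, and the indecomposability of their
closures, without Curry's theorem or quasiconformal maps.
\end{abstract}

\noindent
{\bf Keywords:} Entire maps, dynamic rays, accumulation sets, indecomposable
continua.

\medskip
\noindent
{\bf Mathematics Subject Classification (2020):} 37F10, 37F20, 54F15.

\section{Introduction}\label{sec:intro}

The \emph{Julia set} $\J(f)$ of a transcendental entire map $f$ consists of the
points near which the iterates of $f$ are not normal. For many maps it contains
curves of escaping points that run to infinity, called \emph{hairs}. Followed
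away from infinity, a hair may converge to a point, and then it \emph{lands}. At
the other extreme it may return arbitrarily close to each of its own points, and
then it \emph{limits on itself}. Hairs of the second kind are the usual source of
\emph{indecomposable continua} in Julia sets, that is, of compact connected
subsets of the sphere that are not the union of two proper compact connected
subsets.

This paper concerns the maps
\[
f_a(z)=a(z-(1-a))\exp(z+a),\qquad a>1.
\]
The critical point $-a$ is fixed, and we write $\A^*(-a)$ for its immediate basin
of attraction. The asymptotic value $0$ escapes along the real axis. Morosawa
\cite{Moro} showed that the Julia sets of these maps are Sierpi\'nski curves.

Indecomposable continua appeared in the exponential family in work of Devaney
\cite{D}. Devaney and Jarque \cite{DJ} obtained them as closures of hairs, by
making a hair cross a sequence of rectangles, or targets, several times. Rempe
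\cite{R1} treated all exponential maps with an accessible singular value, using
combinatorics and the continuous dependence of a hair on its address. Garijo,
Jarque and Moreno Rocha \cite{GJM} carried the method of targets over to $f_a$
with $a\geq3$. They obtain the hairs from theorems of Bara\'nski \cite{Ba} and
Rempe \cite{R2}, and study the basin by a polynomial-like construction. Later
examples include those of Fagella and Jov\'e \cite{FJ} for $z+e^{-z}$ and of
Opoka \cite{O} for unbounded exponential itineraries. In each of
\cite{DJ,R1,GJM,FJ,O}, indecomposability comes from a theorem of Curry \cite{C},
which requires information on the complementary components of the continuum.

Our purpose is to give a direct proof of the main result of \cite{GJM}
(Theorems~3.6, 4.2 and~4.4 there), and to do so for all $a>1$. Each binary
sequence with infinitely many $1$'s determines two hairs in $\J(f_a)$, which are
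mirror images of each other (Proposition~\ref{prop:hair}). We show that for every
finite binary block $\tau$ there are integers $k_1<k_2<\cdots$ such that each of
the two hairs with itinerary
\[
\T=\tau\,110^{k_1}110^{k_2}110^{k_3}\ldots
\]
has the following properties.
\begin{enumerate}
\item[(i)] It limits on itself, and so does not land (Theorem~\ref{thm:self}).
\item[(ii)] Its closure is an indecomposable continuum (Theorem~\ref{thm:indec}).
\item[(iii)] Its closure meets $\partial\A^*(-a)$ in exactly one point, which has
the same itinerary as the hair (Theorem~\ref{thm:basin}).
\end{enumerate}
In fact $k_j=4^j$ will do, whatever $a$ and $\tau$ are
(Remark~\ref{rem:explicit}).

The proof runs as follows. Pull back the semicircle of radius $f_a^n(r)$ about the
origin along the first $n$ symbols of an itinerary. As $n\to\infty$ these
pullbacks shrink to a point $h(r)$, and $r\mapsto h(r)$ parametrizes the hair. So
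a set passes close to $h(r)$ as soon as its $n$th image meets the semicircle, no
matter where. For a connected set, this can be checked by the intermediate value
theorem. Applied to an arc of the hair, this observation gives (i). Applied to a
subcontinuum containing $\infty$, it gives (ii). Property (iii) follows from the
theorems of Montel and Hurwitz once the basin is known to be bounded.

Several ingredients are borrowed. The partition of the plane is that of
\cite{GJM}. Constructing a hair as a limit of pullbacks of a real orbit is
standard for exponential maps; see \cite{SZ}. Choosing the blocks by continuity,
near itineraries whose hairs return to infinity, is the idea of \cite{R1}. Our
description of the subcontinua containing $\infty$ is akin to
\cite[Lemma~3.3]{R1}, and to Rempe's proof that $\infty$ is a terminal point of
the Julia continua of disjoint-type maps \cite{R3}. None of these results is
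assumed below.

In \S\ref{sec:plane} we set up the inverse branches, bound the basin and construct
the hairs. Property (i) is proved in \S\ref{sec:blocks}, and properties (ii) and
(iii) in \S\ref{sec:geometry}.

\bigskip
\noindent
\emph{Notation and terminology.}

We fix $a>1$ and write $f=f_a$ and $\A^*=\A^*(-a)$.

$\bbH$ is the open upper half plane, $\overline{\bbH}=\bbH\cup\bbR$ and
$X=\overline{\bbH}\cup\{\infty\}$. The compact space $X$ carries the spherical
metric $d$.

$\Sigma$ is the space of binary sequences $s=s_0s_1\ldots$ with the product
topology, $\sigma$ is the shift, and $\Sigma'$ is the set of sequences with
infinitely many $1$'s. A block of $k$ zeros is written $0^k$, and
$\overline{0}=000\ldots$.

\section{The dynamical plane for parameters $a>1$}\label{sec:plane}

Since $f'(z)=a(z+a)e^{z+a}$, the map $f$ decreases from $0$ to $-a$ on
$(-\infty,-a]$ and increases from $-a$ to $\infty$ on $[-a,\infty)$. Also
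\begin{equation}\label{eq:growth}
f(x)>ex\quad\text{for }x\geq0,\qquad |f'(z)|>2\quad\text{for }\re z\geq0 .
\end{equation}
Let $p$ be the largest real fixed point. Then $-a\leq p<0$, and $p<1-a$ because
$f(1-a)=0$. The map $f$ is an increasing homeomorphism of $(p,\infty)$, and
$f^{-1}$ will always denote its inverse. For $r>p$ we have $f^n(r)\to\infty$ and
$f^{-n}(r)\to p$. We extend this homeomorphism to $(p,\infty]$ by fixing $\infty$.

For $z=x+iy\in\bbH$ put $\theta(z)=y+\arg(z+a-1)$, with the argument in
$(0,\pi)$. This is a continuous argument of $f(z)$. For $0<c\leq2\pi$ the level
set $\{\theta=c\}$ is the curve
\[
x=1-a+y\cot(c-y),\qquad \max\{0,c-\pi\}<y<c .
\]
At its upper end $x\to+\infty$. At its lower end the curve tends to $1-a$ if
$c<\pi$ and to $-a$ if $c=\pi$, while $x\to-\infty$ if $c>\pi$. Thus
\[
S_0=\{\theta\leq\pi\}\cup[-a,\infty),\qquad
S_1=\{\pi\leq\theta\leq2\pi\}\cup(-\infty,-a]
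\]
are closed subsets of the strip $0\leq y\leq2\pi$. Let $T_j$ be the interior of
the union of $S_j$ with its mirror image in $\bbR$. These are the regions $T_0$
and $T_1$ of \cite{GJM}. A point $z$ has \emph{itinerary} $s$ if
$f^n(z)\in T_{s_n}$ for all $n\geq0$.

\begin{Definition}
The \emph{hair} of $s\in\Sigma'$ is the set
\[
\gamma(s)=\{z\in\bbH\mid z\text{ has itinerary }s\text{ and }
\re f^n(z)\to+\infty\}.
\]
Its closure in the Riemann sphere is denoted by $\Gamma(s)$.
\end{Definition}

The set $\gamma(s)$ and its mirror image are the two hairs attached to $s$ in
\cite{GJM}, where they are written as unions of pullbacks of tails whose orbits
stay in a right half plane. As $f$ commutes with complex conjugation, it suffices
to treat $\gamma(s)$. We therefore fold the plane along $\bbR$ and put
\[
F(z)=\re f(z)+i\,|\im f(z)| ,
\]
so that $F^n(z)$ is either $f^n(z)$ or its conjugate.

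\begin{Lemma}\label{lem:branches}
$F$ maps $S_0$ bijectively onto $\overline{\bbH}$, and $S_1$ bijectively onto
$\overline{\bbH}\setminus\{0\}$. The inverses extend to continuous maps
$g_0,g_1:X\to X$ with
\[
g_0(\infty)=g_1(\infty)=g_1(0)=\infty .
\]
Each $g_j$ maps $\bbH$ onto $T_j\cap\bbH$, conformally if $j=0$ and
anticonformally if $j=1$.
\end{Lemma}

\begin{proof}
Along $\{\theta=c\}$ the argument of $f$ is constant and $f'\neq0$, so $|f|$ is
strictly monotone. Looking at the ends of this curve, we see that $f$ maps it
bijectively onto $e^{ic}(0,\infty)$ if $c\neq\pi$, and onto $(-\infty,-a)$ if
$c=\pi$. Together with the behaviour of $f$ on $\bbR$, this proves the first and
last assertions. In the strip, $f\to\infty$ as $x\to+\infty$ and $f\to0$ as
$x\to-\infty$. Adjoin the right end of the strip to $S_0$, and both ends to $S_1$.
In each case $F$ becomes a continuous bijection from a compact space onto $X$, so
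its inverse is continuous.
\end{proof}

For $s\in\Sigma$ write $g_s^n=g_{s_0}\circ\cdots\circ g_{s_{n-1}}$. These maps fix
$-a$ and $\infty$. If $z=g_s^n(w)$ is finite, then $F^n(z)=w$. The compact sets
$g_s^n(X)$ decrease to
\[
K(s)=\{z\in\overline{\bbH}\mid F^n(z)\in S_{s_n}\text{ for all }n\geq0\}
\cup\{\infty\}.
\]

\begin{Lemma}\label{lem:K}
Let $s\in\Sigma'$. Then $g_s^n$ maps $K(\sigma^ns)$ homeomorphically onto $K(s)$.
Every point of $K(s)\setminus\{-a,\infty\}$ lies in $\bbH$ and has itinerary $s$.
\end{Lemma}

\begin{proof}
If $x\neq-a$ is real, then $f^k(x)>-a$, and so $f^k(x)\notin S_1$, for all
$k\geq1$. Hence $-a$ is the only real point of each set $K(\sigma^ns)$. In
particular these sets omit $0$. So $g_{s_n}$ is a continuous bijection of
$K(\sigma^{n+1}s)$ onto $K(\sigma^ns)$, and the first assertion follows by
compactness. If $z\in K(s)\setminus\{-a,\infty\}$, then $F^{n+1}(z)\neq -a$ by
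injectivity. Thus $F^{n+1}(z)\in\bbH$, and
$F^n(z)\in g_{s_n}(\bbH)=T_{s_n}\cap\bbH$ for every $n\geq0$.
\end{proof}

\subsection{Dynamics in the immediate basin}

The two facts in this subsection are needed only for property (iii) and the final
corollary. The first is due to Morosawa \cite{Moro}. We prove it by a device
familiar from exponential dynamics: an orbit that starts far to the left follows
the orbit of $0$ for a long time.

\begin{Proposition}\label{prop:bounded}
$\A^*$ is bounded.
\end{Proposition}

\begin{proof}
The curve $\{\theta=2\pi\}$ and its mirror image are mapped to $(0,\infty)$, so
they consist of escaping points. Hence $\A^*$ lies in the strip $|\im z|<2\pi$.
Suppose that it is unbounded. Every orbit in $\A^*$ converges to $-a$. Taking a
term of largest modulus in an orbit that starts far away, we find points
$z\in\A^*$ with $M=|z|$ arbitrarily large and $|f^n(z)|\leq M$ for all $n$.

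For large $M$, the bound $|f(z)|\leq M$ forces $\re z<0$, and then
$|f(z)|\leq e^{-M/2}$. Put $w_n=f^{n+1}(z)$. If $|u-w_n|\leq1$, then
\[
|f'(u)|\leq ea\,(|w_n+a-1|+2)\,e^{\re w_n+a}
\leq\max\{3e|f(w_n)|,\,3ae^3\}\leq 9M,
\]
where the two terms correspond to $|w_n+a-1|\geq1$ and $|w_n+a-1|<1$. Let
$m=\lfloor\sqrt M\rfloor$. For large $M$ we have $(9M)^me^{-M/2}\leq1$, so
induction gives
\[
|w_n-f^n(0)|\leq(9M)^ne^{-M/2}\leq 1,\qquad 0\leq n\leq m .
\]
By (\ref{eq:growth}) it follows that $e^{m-1}f(0)\leq f^m(0)\leq M+1$, which is
false for large $M$.
\end{proof}

The second fact is a case of the classical principle, going back to Fatou, that
inverse branches of iterates have constant limits.

\begin{Lemma}\label{lem:shrink}
If $s\in\Sigma$ and $L\subset\bbH$ is compact, then the spherical diameter of
$g_s^n(L)$ tends to $0$.
\end{Lemma}

\begin{proof}
The maps $g_s^n:\bbH\to\bbH$ are conformal or anticonformal. By Montel's theorem,
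it suffices to show that every locally uniform limit $g$ of a subsequence is
constant. If $g$ is not, then by Hurwitz's theorem the point $z=g(8i)\in\bbC$
equals $g_s^n(w_n)$, with $|w_n-8i|<1$, for infinitely many $n$. Then $z\in K(s)$,
so $w_n=F^n(z)\in S_{s_n}$. This is impossible, since $\im w_n>2\pi$.
\end{proof}

\subsection{Dynamics far from the origin}

For $r>0$ consider the semicircle and the half disk
\[
C(r)=\{z\in\overline{\bbH}\mid |z|=r\},\qquad
D(r)=\{z\in\overline{\bbH}\mid |z-r|\leq7\},
\]
and put $C(\infty)=\{\infty\}$. Here is the estimate on which (i) and (ii) rest.

\begin{Lemma}\label{lem:estimate}
Let $14\leq r<\infty$ and $j\in\{0,1\}$. Then $g_j$ maps $C(f(r))\cup D(f(r))$
into $D(r)$, and it is $\frac12$-Lipschitz on $D(f(r))$ in the Euclidean metric.
\end{Lemma}

\begin{proof}
Let $w\in C(f(r))\cup D(f(r))$, $z=g_j(w)$ and $u=\re z-r$. Since $f(r)\geq14$,
the quotient
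\[
\frac{|w|}{f(r)}=e^{u}\,\frac{|z+a-1|}{r+a-1}
\]
lies in $[\frac12,\frac32]$. If $u>2$, it would exceed $e^2$. If $u<-2$, it would
be at most $e^{-|u|}\bigl(1+(|u|+2\pi)/14\bigr)<\frac12$. Hence $|u|\leq2$ and
$|z-r|^2\leq4+4\pi^2<49$. The Lipschitz bound holds because $D(f(r))$ is convex
and $|f'|>2$ on $D(r)$.
\end{proof}

\begin{Proposition}\label{prop:h}
There is a continuous map $(s,r)\mapsto h_s(r)$ from $\Sigma\times(p,\infty]$ to
$X$ such that, for every $\rho>p$,
\begin{equation}\label{eq:key}
\sup_{w\in C(f^n(r))}d\bigl(g_s^n(w),h_s(r)\bigr)\longrightarrow0
\qquad(n\to\infty)
\end{equation}
uniformly for $s\in\Sigma$ and $r\in[\rho,\infty]$. It satisfies
$h_s(\infty)=\infty$, $h_{\overline0}(r)=r$, $h_s(r)\in D(r)$ for
$14\leq r<\infty$, and
\begin{equation}\label{eq:functional}
h_s(r)=g_s^n\bigl(h_{\sigma^ns}(f^n(r))\bigr),\qquad n\geq0 .
\end{equation}
\end{Proposition}

\begin{proof}
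Let $14\leq r<\infty$. By Lemma~\ref{lem:estimate}, the compact sets
$g_s^n(D(f^n(r)))$, $n\geq0$, are nested. The $n$th one has Euclidean diameter at
most $14\cdot2^{-n}$ and contains $g_s^{n+1}(C(f^{n+1}(r)))$. Let
$h_s(r)\in D(r)$ be their common point, and put $h_s(\infty)=\infty$. Then
(\ref{eq:key}) holds for $\rho=14$.

For general $\rho$, choose $m$ with $f^m(\rho)\geq14$ and write
$g_s^{m+n}=g_s^m\circ g_{\sigma^ms}^n$. There are only finitely many maps $g_s^m$,
and they are uniformly continuous on $X$. So (\ref{eq:key}) holds with
$h_s(r)=g_s^m(h_{\sigma^ms}(f^m(r)))$.

In particular $h_s(r)=\lim g_s^n(f^n(r))$, which does not depend on $m$. This is a
locally uniform limit of continuous functions of $(s,r)$, so it is continuous. The
same formula gives $h_{\overline0}(r)=r$ and (\ref{eq:functional}).
\end{proof}

\begin{Corollary}\label{cor:outside}
Let $s\in\Sigma$, $p<r<\infty$ and $z\in X$. Suppose that for all large $n$ we
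have $z=g_s^n(w_n)$ with $w_n\in X$ and $|w_n|\geq f^n(r)$. Then
$z\in h_s([r,\infty])$.
\end{Corollary}

\begin{proof}
For large $n$ we have $w_n\in C(f^n(r_n))$ with $r_n\in[r,\infty]$. By
(\ref{eq:key}), $h_s(r_n)\to z$, and $h_s([r,\infty])$ is compact.
\end{proof}

\begin{Proposition}\label{prop:hair}
If $s\in\Sigma'$, then $h_s$ is injective and
$\gamma(s)=h_s((p,\infty))\subset\J(f)$.
\end{Proposition}

\begin{proof}
By (\ref{eq:functional}), $h_t$ takes its values in $K(t)$ for every $t$. Let
$z=h_s(r)$ with $r<\infty$. For large $n$ the point $h_{\sigma^ns}(f^n(r))$ lies
in $D(f^n(r))$, so it is neither $-a$ nor $\infty$. By Lemma~\ref{lem:K} the same
is true of $z$. Hence $z$ lies in $\bbH$, has itinerary $s$, and
\[
|F^n(z)-f^n(r)|\leq7\quad\text{for all large }n .
\]
So $z\in\gamma(s)$. Moreover $z$ determines $r$, because
$f^n(r')-f^n(r)\to\infty$ for $r'>r$ by (\ref{eq:growth}).

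The points $z_n=g_s^n(-f^n(r))$ tend to $z$ by (\ref{eq:key}). We have
$f^{n+1}(z_n)=f(-f^n(r))\to0$, whereas $f^{n+1}(z)\to\infty$. So the iterates are
not equicontinuous at $z$, and $z\in\J(f)$.

Conversely, let $z\in\gamma(s)$ and $x_n=\re f^n(z)$. There is $m$ such that, for
$n\geq m$, we have $x_n\geq1$ and
\[
x_{n+1}\geq|f^{n+1}(z)|-2\pi\geq f(x_n)-2\pi\geq f(x_n-1)+1 .
\]
Put $r=f^{-m}(x_m-1)$. By induction, $|F^n(z)|\geq x_n-1\geq f^n(r)$ for
$n\geq m$. As $z=g_s^n(F^n(z))$ is finite, Corollary~\ref{cor:outside} gives
$z\in h_s([r,\infty))$.
\end{proof}

Thus $\Gamma(s)$ is a continuum that contains $\infty$ and lies in both $K(s)$ and
$\J(f)\cup\{\infty\}$. The hair $\gamma(s)$ lands if $h_s(r)$ converges as
$r\to p$. It limits on itself if $h_s((p,r))$ is dense in $\Gamma(s)$ for every
$r>p$.

\section{Semicircles and long blocks of zeros}\label{sec:blocks}

Because the asymptotic value lies on the curve $h_{\overline0}$, the curve
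$h_{1\overline0}$ passes through $\infty$ at a finite parameter:
\[
h_{1\overline0}(1-a)=g_1\bigl(h_{\overline0}(0)\bigr)=g_1(0)=\infty .
\]
By continuity in the sequence, for each $n\geq1$ we can therefore choose a
positive integer $N(n)$ such that
\begin{equation}\label{eq:N}
|h_t(1-a)|>f^n(n)\quad\text{whenever $t\in\Sigma$ begins with }10^{N(n)} .
\end{equation}

\begin{Theorem}\label{thm:self}
If $\sigma^ns$ begins with $10^{N(n)}$ for infinitely many $n$, then $\gamma(s)$
limits on itself. In particular, for every finite binary block $\tau$ there are
integers $k_1<k_2<\cdots$ such that the hair of
$\T=\tau110^{k_1}110^{k_2}\ldots$ limits on itself.
\end{Theorem}

\begin{proof}
Fix $r\in(p,\infty)$, and let $n\to\infty$ through the indices in the hypothesis.
For large $n$,
\[
|h_{\sigma^ns}(14)|\leq21<f^n(r)<f^n(n)<|h_{\sigma^ns}(1-a)| .
\]
By the intermediate value theorem there is $u_n\in[1-a,14]$ with
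$h_{\sigma^ns}(u_n)\in C(f^n(r))$. Now (\ref{eq:functional}) and (\ref{eq:key})
give
\[
h_s(f^{-n}(u_n))=g_s^n\bigl(h_{\sigma^ns}(u_n)\bigr)\longrightarrow h_s(r),
\]
while $p<f^{-n}(u_n)\leq f^{-n}(14)\to p$. As $r$ was arbitrary, $\gamma(s)$
limits on itself.

In $\T$, the symbol $1$ just before the block $0^{k_j}$ has index
\[
n_j=|\tau|+k_1+\cdots+k_{j-1}+2j-1,
\]
where $|\tau|$ is the length of $\tau$. This does not depend on $k_j$, so we may
choose the $k_j$ one after another, increasing and with $k_j\geq N(n_j)$.
\end{proof}

\begin{Remark}\label{rem:explicit}
The sequences satisfying the hypothesis form a dense $G_\delta$ subset of
$\Sigma$. Although nothing below depends on it, we can also make them explicit:
(\ref{eq:N}) holds with $N(n)=2n$ for all large $n$. Hence one can take $k_j=4^j$,
since then $k_j\geq 2n_j$ for large $j$.

To see this, put $r_i=f^i(0)$, fix $m$ with $r_m\geq14$, and let $t$ begin with
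$10^k$, where $k>m$. The points $h_{\sigma t}(0)$ and $0$ are obtained from two
points of $D(r_k)$ by applying $g_0$ exactly $k$ times. Since $|f'|\geq|f|$ in the
right half plane, the first application has Lipschitz constant at most $2/r_k$.
The next $k-m-1$ are contractions by Lemma~\ref{lem:estimate}. The last $m$ form a
fixed Lipschitz map on $D(r_m)$, because $g_0$ extends by reflection to a
holomorphic self-map of $\bbC\setminus(-\infty,-a]$. So
$|h_{\sigma t}(0)|\leq c_1/r_k$. On the closed set $S_1$, which omits $1-a$, we
have $|f(z)|\geq c_2e^{-|z|}$. Here $c_1,c_2>0$ depend only on $a$. Since
$h_t(1-a)=g_1(h_{\sigma t}(0))$, for large $k$ we get
\[
|h_t(1-a)|\geq\log(c_2r_k/c_1)>r_{k-1}.
\]
For $k=2n$ with $n$ large, $r_{k-1}=f^n(r_{n-1})>f^n(n)$, as required.
\end{Remark}

\section{Geometry of the closure of a hair}\label{sec:geometry}

It remains to prove (ii) and (iii). Neither depends on the particular form of
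$\T$.

\begin{Theorem}\label{thm:indec}
Let $s\in\Sigma'$. If $\gamma(s)$ limits on itself, then $\Gamma(s)$ is an
indecomposable continuum.
\end{Theorem}

\begin{proof}
Let $\Gamma(s)=P\cup Q$, where $P$ and $Q$ are continua and $\infty\in P$. We
assume that $P\neq\Gamma(s)$ and show that $Q=\Gamma(s)$. Since $P$ is closed, it
omits a point $h_s(r)$ with $r<\infty$.

By Lemma~\ref{lem:K}, $P=g_s^n(P_n)$ for a continuum $P_n\subset X$ containing
$\infty$. By (\ref{eq:key}), $P$ is disjoint from $g_s^n(C(f^n(r)))$ for all large
$n$. Then $P_n$ is disjoint from $C(f^n(r))$. Being connected and containing
$\infty$, it lies in $\{|w|>f^n(r)\}$. Corollary~\ref{cor:outside} now shows that
\[
P\subset h_s([r,\infty]).
\]
As $h_s$ is injective, $Q$ contains $h_s((p,r))$. This set is dense in
$\Gamma(s)$, so $Q=\Gamma(s)$.
\end{proof}

\begin{Theorem}\label{thm:basin}
For every $s\in\Sigma'$, the set $\Gamma(s)\cap\partial\A^*$ consists of exactly
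one point $b(s)$. It is the only point of $\partial\A^*\cap\bbH$ with itinerary
$s$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:bounded} we can choose $M\geq21$ with
$\A^*\subset\{|z|\leq M\}$. The set
\[
L=\{z\in\J(f)\cap\overline{\bbH}\mid |z|\leq M,\ F(z)\in S_1\}
\]
is compact. It lies in $\bbH$, because the only real point mapped into $S_1$ is
$-a\notin\J(f)$. Let $n\to\infty$ through the indices with $s_{n+1}=1$.

The set $\partial\A^*$ is a forward invariant subset of $\J(f)$, symmetric about
$\bbR$. So every $z\in K(s)\cap\partial\A^*$ satisfies $F^n(z)\in L$, and hence
$z\in g_s^n(L)$. By Lemma~\ref{lem:shrink} there is at most one such $z$.

To see that $\Gamma(s)$ contains one, note that $h_{\sigma^ns}(14)\in L$ by
Propositions~\ref{prop:h} and~\ref{prop:hair}. So $g_s^n(L)$ meets $\gamma(s)$, by
(\ref{eq:functional}). Take $w\in\bbH$ so close to $-a$ that the segment $[-a,w]$
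lies in $\A^*$. Since $0\notin\A^*$, each $g_j$ takes a path in
$\A^*\cap\overline{\bbH}$ starting at $-a$ to another such path. Hence
$g_s^n(w)\in\A^*$. Lemma~\ref{lem:shrink}, applied to $L\cup\{w\}$, gives
$d(\gamma(s),\A^*)=0$. So $\Gamma(s)$ meets the compact set $\overline{\A^*}$. It
does not meet $\A^*$, which lies in the Fatou set, and therefore it meets
$\partial\A^*$.

Finally, Lemma~\ref{lem:K} shows that the points of $K(s)\cap\partial\A^*$ are
exactly the points of $\partial\A^*\cap\bbH$ with itinerary $s$.
\end{proof}

Theorems~\ref{thm:self}, \ref{thm:indec} and~\ref{thm:basin} establish (i)--(iii)
for $\gamma(\T)$, and by symmetry for its mirror image. The last proof also
recovers the landing result of \cite[Proposition~4.1 and Remark~4.3]{GJM}, which
shows that arbitrarily long blocks of zeros are needed in (i).

\begin{Corollary}
If all blocks of zeros in $s$ have length less than $k$, then $\gamma(s)$ lands at
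$b(s)$.
\end{Corollary}

\begin{proof}
In the previous proof take $M\geq f^k(14)+7$. Whenever $s_{n+1}=1$ we then have
$h_{\sigma^ns}([14,f^k(14)])\subset L$. So $g_s^n(L)$ contains both $b(s)$ and
$h_s([f^{-n}(14),f^{k-n}(14)])$. Consecutive such indices $n$ differ by at most
$k$, so these parameter intervals cover all $r>p$ close to $p$. By
Lemma~\ref{lem:shrink}, $h_s(r)\to b(s)$ as $r\to p$.
\end{proof}

\end{document}
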